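\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
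\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Sharp resolvent asymptotics for Dirac operators]{Sharp resolvent asymptotics for one-dimensional Dirac operators with imaginary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the resolvent norm of a massive one-dimensional Dirac operator with an unbounded potential $iV$ to that of the tangent Airy-Dirac operator. The comparison holds for every real part of the spectral parameter and needs no bound on the growth of $V$. For the potentials treated by Arnal, Nguyen Duc and Siegl, it improves their remainder, and we find the exact threshold at which their asymptotic formula breaks down. For analytic potentials we obtain the asymptotics of the exponentially large resolvent norm in a whole sector, whose opening is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We study the Dirac operator
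\begin{equation}\label{H}
H=-i\sigma_1\partial_x+m\sigma_3+iVI_2,\qquad m>0,
\end{equation}
in $L^2(\R,\C^2)$, where the real function $V$ increases to $+\infty$ as $x\to+\infty$. Typical examples behave like $x^\gamma$, $\log x$ or $e^x$ for large $x$. The quantity of interest is
\[
N_V(\la):=\|(H-\la)^{-1}\|\in(0,+\infty],\qquad \la=a+ib,\quad b\to+\infty .
\]

For Schr\"odinger operators, the resolvent norm near the boundary of the pseudospectrum is governed by the complex Airy operator, see \cite{BM,AS}. For Dirac operators, lower bounds on $N_V$ follow from the pseudomodes in \cite{KN}. The closest result to ours is due to Arnal, Nguyen Duc and Siegl \cite{ANS}. Let $A_m$ be the operator \eqref{H} with $V(x)=x$, let $V(x_b)=b$ and put
\begin{equation}\label{NA}
m_b:=\frac m{V'(x_b)^{1/2}},\qquad \mu_b:=\frac a{V'(x_b)^{1/2}},\qquad
N_A(\la):=\frac{\|(A_{m_b}-\mu_b)^{-1}\|}{V'(x_b)^{1/2}} .
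\end{equation}
They consider potentials of \emph{polynomial type}, that is,
\begin{equation}\label{poly}
V'(x)\approx V(x)/x,\qquad |V''(x)|\ls V'(x)/x\qquad\text{for large }x,
\end{equation}
and prove in \cite[Thm.~2.8]{ANS} that
\begin{equation}\label{old}
N_V(\la)=N_A(\la)\big(1+\cO(x_b^{-1/2}+b^{-1/2})\big)\qquad\text{if }\mu_b=\cO(1).
\end{equation}
The condition on $\mu_b$ confines $\la$ to a region where the resolvent stays bounded, and \eqref{poly} excludes logarithmic and exponential potentials. We remove both restrictions and determine how far \eqref{old} extends.

Our first result, Theorem~\ref{thm:main}, bounds $N_V^{-1}-N_A^{-1}$ for \emph{all} $a\in\R$. The only condition on the derivatives is $V''=o(V'^{3/2})$. In the setting of \eqref{old}, the remainder becomes $\cO((bx_b)^{-1/2}\min\{1,V'(x_b)\})$.

The second result, Theorem~\ref{thm:sharp}, is a necessary and sufficient condition for $N_V\sim N_A$ to hold throughout the class \eqref{poly}, in the region $|a|\le b$. For $V'(x)\gs\log x$ it reads
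\begin{equation}\label{range}
\mu_b^2-\tfrac12\log(bx_b)-\tfrac32\log\log b\to-\infty .
\end{equation}
Beyond this threshold, $V'(x_b)$ no longer determines the resolvent norm.

The third result, Theorem~\ref{thm:an}, goes past the threshold for analytic potentials. For instance, if $V(x)=x^\gamma$ for large $x$, with $\gamma>1$ and $\alpha=1/\gamma$, then
\begin{equation}\label{power}
N_V(\la)\sim\frac1m\Big(\frac{|\la|}b\Big)^{\frac{1-\alpha}2}
\exp\Big(\frac2{1+\alpha}\big[b^{1+\alpha}-\Re(-i\la)^{1+\alpha}\big]\Big)
\end{equation}
as $\la\to\infty$ in any closed subsector of $|\arg(-i\la)|<\frac\pi{2(1+\alpha)}$. The opening cannot be enlarged without information on $V$ away from $+\infty$ (Proposition~\ref{prop:sector}). We do not examine whether \eqref{power} persists further for special potentials such as $x^3$ on all of $\R$.

The proof of \eqref{old} perturbs the resolvent of $A_{m_b}$, which is singular as $m_b\to0$. We follow the lowest singular value instead. Since $H$ is complex symmetric, this value solves an antilinear eigenvalue problem; the use of that fact for resolvent norms is due to Prodan, Garcia and Putinar \cite{PGP}. We differentiate it with respect to the potential by the Hellmann-Feynman formula. Quadratic identities for the singular vector then yield the necessary gain in $m_b$ and $\mu_b$.

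For large resolvents, a Krein-type formula reduces the norm to a Wronskian. It plays the role of the Grushin problem in \cite{BM}, where a formula of the same shape is proved near the boundary of the semiclassical pseudospectrum. We compute the Wronskian by the complex WKB method with error control as in \cite{Olver}. This is akin to the analysis of Landau-Zener transitions, cf.~\cite{Hagedorn,JKP,Watanabe}. All the estimates needed are proved below.

Section~\ref{sec:res} contains the statements. Sections~\ref{sec:approx} and~\ref{sec:wkb} treat general and analytic potentials, respectively. Section~\ref{sec:opt} proves the optimality claims, and Section~\ref{sec:two} deals with two turning points.

\subsection{Notation}
We write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $y_+=\max\{y,0\}$. The relation $f\ls g$ means $f\le Cg$, $f\approx g$ means $f\ls g\ls f$, and $f\sim g$ means $f/g\to1$. In Section~\ref{sec:approx} and Sub-section~\ref{ssec:krein} the constants are absolute. Elsewhere they may depend on the fixed potential, mass and sector. Complex powers are principal.

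\section{Summary of main results}\label{sec:res}

\subsection{The maximal realization}
For $V\in L^\infty_{\rm loc}(\R,\R)$ we take $\Dom(H):=\{u\in L^2\cap H^1_{\rm loc}:Hu\in L^2\}$.

\begin{proposition}\label{prop:H}
The operator $H$ is closed, and $N_V(a+ib)\le(m-|a|)^{-1}$ for $|a|<m$.
\end{proposition}

The realization in \cite[Thm.~2.1]{ANS} is an invertible restriction of $H$. Hence the two coincide whenever that theorem applies.

\subsection{Imaginary Airy-Dirac operator}
We use the following facts from \cite[Prop.~2.3, Thm.~2.5]{ANS}. The spectrum of $A_m$ is empty, and $\|(A_m-\la)^{-1}\|$ depends only on $\Re\la$. For $\mu$ in a compact subset of $\R$,
\begin{equation}\label{Afacts}
\|(A_m-\mu)^{-1}\|\approx\frac1m\quad(m>0),\qquad
\|(A_m-\mu)^{-1}\|\sim\frac{e^{\mu^2}}m\quad(m\to0).
\end{equation}
The logarithm of the resolvent norm is subharmonic, hence convex in $\mu$. It is also even (see Sub-section~\ref{ssec:red}). So $\|(A_m-\mu)^{-1}\|$ is non-decreasing in $|\mu|$. Define
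\begin{equation}\label{Lambda}
\Lambda(\nu):=\frac{\sqrt{2\pi\nu}\,(\nu/e)^\nu}{\Gamma(1+\nu)},\qquad\Re\nu>0 .
\end{equation}
By Stirling's formula, $\Lambda(\nu)\to1$ as $\nu\to\infty$, and $|\Lambda(\nu)|\approx\min\{1,|\nu|^{1/2}\}$.

\begin{theorem}\label{thm:airy}
Let $\mu>m>0$, $k=\sqrt{\mu^2-m^2}$ and $S=\mu k-m^2\operatorname{arcosh}(\mu/m)$. Then, uniformly in $m$,
\[
\|(A_m\mp\mu)^{-1}\|=\sqrt{\frac{\pi\mu}k}\,\frac{e^S}{\Lambda(m^2/2)}\,(1+o(1)),\qquad S\to+\infty .
\]
\end{theorem}

For fixed $m$ this is the leading term of \cite[Thm.~2.4]{ANS}. The uniformity in $m$ is new, and we need it because $m_b$ varies.

\subsection{Resolvent estimates for general $V$}

\begin{assumption}\label{asm:V}
Let $V\in L^\infty_{\rm loc}(\R,\R)\cap C^2((x_0,\infty))$ for some $x_0$, and suppose that
\begin{enumerate}[\upshape(i)]
\item $V'>0$ on $(x_0,\infty)$ and $V(x)\to+\infty$ as $x\to+\infty$;
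\item $V$ is bounded above on $(-\infty,x_0]$;
\item $V''(x)=o(V'(x)^{3/2})$ as $x\to+\infty$.
\end{enumerate}
\end{assumption}

For large $b$, let $x_b>x_0$ solve $V(x_b)=b$. We call $\eta_b>0$ \emph{admissible} if the interval $I_b=\{|x-x_b|\le(2\eta_b)^{-1}V'(x_b)^{-1/2}\}$ lies in $(x_0,\infty)$ and
\[
|V''|\le\eta_bV'(x_b)^{3/2}\ \text{ on }I_b,\qquad V\le V(\min I_b)\ \text{ on }(-\infty,x_0].
\]
Condition (iii) says that $(V'^{-1/2})'\to0$. Hence $|I_b|=o(x_b)$ and $V'\sim V'(x_b)$ on $I_b$ for fixed $\eta_b$, so every fixed number is admissible for large $b$. We can therefore choose $\eta_b\to0$, and we always do. One may take $\eta_b=C(bx_b)^{-1/2}$ under \eqref{poly}, $\eta_b=Ce^{-b/2}$ for $\log x$, and $\eta_b=Cb^{-1/2}$ for $e^x$. Put
\begin{equation}\label{beta}
s_b:=\|(A_{m_b}-\mu_b)^{-1}\|^{-1},\qquad
\beta(m,\mu):=\frac m{(1+m+|\mu|)(1+m^{2/3}+|\mu^2-m^2|)},
\end{equation}
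and $\beta_b:=\beta(m_b,\mu_b)$.

\begin{theorem}\label{thm:main}
There are absolute constants $\eta_0,c,C>0$ with the following property. Let $V$ satisfy Assumption~\ref{asm:V} and let $\eta_b\le\eta_0$ be admissible. Then for every $m>0$ and every $a\in\R$,
\begin{equation}\label{main}
\Big|\frac1{N_V(\la)}-\frac1{N_A(\la)}\Big|\le CV'(x_b)^{1/2}\Big(\eta_b\min\{s_b,s_b^{-1}\}+\eta_b\beta_b+m_be^{-c/\eta_b^2}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $V$ satisfy Assumption~\ref{asm:V} and let $b\to+\infty$.
\begin{enumerate}[\upshape(i)]
\item $N_V(ib)=1/m$ for all large $b$.
\item If $\mu_b=\cO(1)$, then $N_V=N_A\big(1+\cO(\eta_b\min\{1,V'(x_b)\}+e^{-c/\eta_b^2})\big)$.
\item $\sup_{a\in\R}|N_V(a+ib)^{-1}-N_A(a+ib)^{-1}|\le Cm\eta_b$.
\item Uniformly in $a\in\R$,
\[
N_V(a+ib)^{-1}=o(1)+\begin{cases}m\exp(-a^2/V'(x_b))&\text{if }V'\to+\infty,\\ (m-|a|)_+&\text{if }V'\to0.\end{cases}
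\]
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:basic} below gives $(m-|a|)_+\le N_V^{-1}\le\min\{m,(m-|a|)_++CV'(x_b)^{1/2}\}$. This proves (i) and the second case of (iv). In (ii) we have $s_b\approx m_b$ and $\beta_b\ls m_b(1+m_b)^{-3}$, so it suffices to multiply \eqref{main} by $N_A$. Claim (iii) follows from $s_b,\beta_b\le m_b$. The first case of (iv) follows from (iii), \eqref{Afacts} and the monotonicity in $|\mu|$.
\end{proof}

By (iv), for $0<\eps<m$ the entire level set $N_V=1/\eps$ satisfies $a^2\sim V'(x_b)\log(m/\eps)$ in the first case, and $|a|\to m-\eps$ in the second. The next theorem shows that the term $\eta_b\beta_b$ gives the true limit of the approximation.

\begin{theorem}\label{thm:sharp}
Let $V$ satisfy Assumption~\ref{asm:V} and \eqref{poly}. Let $\la_b=a(b)+ib$ with $|a(b)|\le b$, and put $Q_b:=(bx_b)^{-1/2}\beta_b/s_b$.
\begin{enumerate}[\upshape(i)]
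\item If $Q_b\to0$, then $N_V(\la_b)=N_A(\la_b)\big(1+\cO(Q_b+(bx_b)^{-1/2})\big)$.
\item If $Q_b\not\to0$, there are $b_n\to+\infty$ and a potential $\wt V$ satisfying Assumption~\ref{asm:V} and \eqref{poly}, equal to $V$ on $(-\infty,x_0]$, such that
\[
\wt V(x_{b_n})=b_n,\qquad\wt V'(x_{b_n})=V'(x_{b_n}),\qquad N_{\wt V}(\la_{b_n})\le\tfrac12N_A(\la_{b_n}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:airy} makes $Q_b$ explicit. If $V'(x)\gs\log x$, then $s_b\approx m_be^{-\mu_b^2}$ and $\beta_b\approx m_b(1+|\mu_b|)^{-3}$ for $|a|\le b$. In that case $Q_b\to0$ is equivalent to \eqref{range}.
\end{remark}

\subsection{Analytic potentials}

\begin{assumption}\label{asm:an}
Let $V$ satisfy Assumption~\ref{asm:V}\,(i),(ii). Let $\alpha\ge0$ and $\theta_\alpha:=\frac\pi{2(1+\alpha)}$. Suppose that the inverse function $X=V^{-1}$ extends holomorphically to $\{|v|>v_0,\ |\arg v|<\theta_\alpha\}$ for some $v_0$. Suppose also that $X'\ne0$ there and that $vX''(v)/X'(v)\to\alpha-1$ as $v\to\infty$, uniformly in closed subsectors.
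\end{assumption}

Examples are $x^\gamma$, $x^\gamma\log x$ and polynomials of degree $\gamma$ (with $\alpha=1/\gamma$), and $\exp(x^p)$, $p>0$ (with $\alpha=0$). We have $X'(b)=b^{\alpha-1+o(1)}$. Hence Assumption~\ref{asm:V}\,(iii) holds, and $\eta_b=C/(bX'(b)^{1/2})$ is admissible. Define $S(\la):=0$ for $|a|\le m$, and otherwise
\[
S(\la):=2\int_m^{|a|}\sqrt{y^2-m^2}\;\Re X'\big(b+i(|a|-y)\big)\dd y,\qquad\nu(\la):=\frac{m^2}2X'(-i\la).
\]

\begin{theorem}\label{thm:an}
Let $V$ satisfy Assumption~\ref{asm:an}, let $\delta>0$, and let $\la\to\infty$ with $|\arg(-i\la)|\le\theta_\alpha-\delta$. Then $\la$ eventually lies in the resolvent set of $H$, and the following claims hold.
\begin{enumerate}[\upshape(i)]
\item If $S(\la)=\cO(1)$, then $N_V(\la)\sim N_A(\la)$.
\item If $S(\la)\to+\infty$, then
\begin{equation}\label{an}
N_V(\la)\sim\bigg(\frac{\pi|a|}{V'(x_b)\sqrt{a^2-m^2}}\bigg)^{1/2}\frac{e^{S(\la)}}{|\Lambda(\nu(\la))|}.
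\end{equation}
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:sector}
Let $\gamma>0$ and $\alpha=1/\gamma$. For $c\in\{0,1\}$ let $V_c(x)=x^\gamma$ if $x>0$ and $V_c(x)=-c$ if $x\le0$. If $\theta>\theta_\alpha$ is close enough to $\theta_\alpha$, then on the ray $\arg(-i\la)=-\theta$ the formula \eqref{an} fails for $V_0$ or for $V_1$, by an exponentially large factor.
\end{proposition}

\begin{example}
Suppose that $X'(b)\log b\to0$. Then $\nu\to0$, and $S(\la)$ differs by $o(1)$ from its value for $m=0$. Combining both parts of Theorem~\ref{thm:an} with \eqref{Afacts}, we get in the whole closed subsector
\[
N_V(\la)\sim\frac1m\Big|\frac{X'(b)}{X'(-i\la)}\Big|^{1/2}\exp\Big(2\int_0^{|a|}\Im X(b+iy)\dd y\Big).
\]
For $x^\gamma$ with $\gamma>1$ this is \eqref{power}. For $V(x)=e^x$ it gives
\[
N_V(\la)\sim\frac1m\Big(\frac{|\la|}b\Big)^{\frac12-2b}e^{2a\arctan(a/b)}
\]
in every closed subsector of the upper half-plane.
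\end{example}

\subsection{Two turning points}
Potentials tending to $+\infty$ at both ends reduce to the previous case. Put $V_\pm(x):=V(\pm x)$ for $x\ge-1$ and $V_\pm(x):=0$ otherwise. Let $\Theta_\pm:=\int_1^\infty(b-1-V_\pm)_+\dd x$.

\begin{proposition}\label{prop:two}
Let $V_+$ and $V_-$ satisfy Assumption~\ref{asm:V} and let $0<\delta<1$. If $N_{V_\pm}(\la)\le e^{(2-\delta)\Theta_\pm}$ for both signs, then
\[
N_V(\la)=\max\{N_{V_+}(\la),N_{V_-}(\la)\}\,(1+\cO(b^{-1/2})),\qquad b\to+\infty .
\]
\end{proposition}

For $V(x)=|x|^\gamma$ we have $\Theta_\pm\sim b^{1+\alpha}/(1+\alpha)$. So \eqref{power} also holds for this potential when $\gamma>1$, in the same sector.

\section{Resolvent estimates for general $V$ -- proofs}\label{sec:approx}

\subsection{Step 1: a complex symmetric model}\label{ssec:red}
Let $m>0$, $\mu\in\R$, $w\in L^\infty_{\rm loc}(\R,\R)$ and $W=w+i\mu$. Consider the maximal operator
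\[
M=J\partial_t+W\sigma_1-m\sigma_3=\begin{pmatrix}-m&-\partial_t+W\\ \partial_t+W&m\end{pmatrix},\qquad
s=s(w;m,\mu):=\inf_{\|u\|=1}\|Mu\| .
\]
Since $[M,\chi]=\chi'J$, compactly supported $H^1$-functions form a core. Therefore $M^*=\overline M$. It follows that $s=\|M^{-1}\|^{-1}$, with $s=0$ exactly when $M$ is not invertible. Moreover, $s$ is even in $\mu$, so we assume $\mu\ge0$ and $a\ge0$ from now on.

With $\mathbf e=2^{-1/2}(1,-i)^t$ one checks that
\begin{equation}\label{equiv}
M(f\mathbf e-g\overline{\mathbf e})=-h_1\overline{\mathbf e}-h_2\mathbf e,\qquad
h=(-i\sigma_1\partial_t+m\sigma_3+iw-\mu)(f,g)^t .
\end{equation}
Thus, with $\kappa=V'(x_b)$ and $w_b(t):=\kappa^{-1/2}(V(x_b+\kappa^{-1/2}t)-b)$,
\begin{equation}\label{scale}
N_V(\la)^{-1}=s(V-b;m,a)=\kappa^{1/2}s(w_b;m_b,\mu_b),\qquad s_b=s(t;m_b,\mu_b).
\end{equation}

Let $Mu=f$ and put $n=|u|^2$, $j=|u_1|^2-|u_2|^2$ and $q=2u_1\overline{u_2}$. Then $n^2=j^2+|q|^2$ and
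\begin{align}
j'&=-2wn+2\Re(f_2\overline{u_1}+f_1\overline{u_2}),\label{j}\\
n'&=-2wj-2m\Re q+2\Re(f_2\overline{u_1}-f_1\overline{u_2}),\label{n}\\
q'&=-2i\mu q-2mn+2(f_2\overline{u_2}-\overline{f_1}u_1).\label{q}
\end{align}
We put $d:=(m-\mu)_+$. For $\mu>m$ we also put
\begin{equation}\label{klt}
k:=\sqrt{\mu^2-m^2},\qquad\ell:=\sqrt{k/\mu},\qquad\tau:=k^3/\mu,\qquad\text{so that}\quad k\ell=\mu\ell^3=\sqrt\tau .
\end{equation}
For $\mu\le m$ we set $\tau:=0$. If $\tau\ge1$, then $\ell\le1\le k$ and $\beta(m,\mu)\approx m/(\mu k^2)$.

For $T\ge2$, let $\cW_T$ be the set of $w$ such that
\[
w(t)\sgn t\ge\tfrac12\min\{|t|,T\}\ \text{ on }\R,\qquad|w(t)|\le2|t|\ \text{ on }[-2,2].
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\upshape(i)]
\item We have $s\ge d$. If $w\ge L>0$ on the support of $u\in\Dom(M)$, or $w\le-L$ there, then $\|Mu\|^2\ge(d^2+L^2)\|u\|^2$.
\item If $w\in\cW_T$, then $s\le m$ and $s^2\le d^2+C$. If also $\tau\ge1$, then $s\ls\ell$.
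\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $u$ with compact support, integration of \eqref{j} and \eqref{q} gives
\[
\int wn=\Re\langle f,\sigma_1u\rangle,\qquad(m-\mu)\|u\|^2\le\int(mn-\mu\Im q)=-\Re\langle f,\sigma_3u\rangle .
\]
The matrices $-\sigma_3\cos\vartheta\pm\sigma_1\sin\vartheta$ are unitary. Optimizing over $\vartheta\in[0,\pi/2]$ proves the claims.

(ii) The function $u=(\exp(-\int_0^tW),0)^t$ is in $L^2$ and $Mu=-mu$, so $s\le m$. Fix $0\ne\chi\in C_c^\infty((-1,1))$ and use \eqref{equiv}. If $\mu\le m$, the pair $(f,g)=(\chi,0)$ gives $\|h\|^2=d^2\|\chi\|^2+\|w\chi\|^2+\|\chi'\|^2$. If $\mu>m$, take $f=e^{ikt}\chi(t/l)$ with $l\le1$, and $g=-if'/(m+\mu)$. Then
\[
\|h\|\le\frac{\|f''+k^2f\|}{m+\mu}+\|w(f,g)\|\ls\Big(\frac k{\mu l}+\frac1{\mu l^2}+l\Big)\|(f,g)\| .
\]
The choice $l=1$ gives $s\ls1$ for $m\ge1$, and $s\le1$ holds anyway for $m\le1$. The choice $l=\ell$ gives $s\ls\ell$ for $\tau\ge1$.
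\end{proof}

Part (i) and \eqref{scale} prove Proposition~\ref{prop:H}.

\subsection{Step 2: the region far from the turning point}

\begin{lemma}\label{lem:vec}
There is $T_0$ such that for $T\ge T_0$ and $w\in\cW_T$ there exists $u\in\Dom(M)$ with
\[
Mu=s\overline u,\qquad\|u\|=1,\qquad\int_{|t|\ge L}|u|^2\le Ce^{-cL^2},\quad0\le L\le T.
\]
\end{lemma}

\begin{proof}
Suppose that $s^2$ lies in the essential spectrum of $M^*M$. Then $\|Mu_i\|\to s$ for an orthonormal sequence $u_i$. It is bounded in $H^1_{\rm loc}$, so it tends to $0$ in $L^2_{\rm loc}$. Cutting off $[-T,T]$ and using Lemma~\ref{lem:basic}, we get $d^2+T^2/4\le s^2\le d^2+C$. This is false for large $T$.

Hence $M^*Mv=s^2v$ for some $v\ne0$. If $s=0$, we normalize $v$. Otherwise we normalize $v+s^{-1}\overline{Mv}$, or $iv$ if that sum vanishes. In each case $Mu=s\overline u$.

The decay follows by Agmon's argument. For real bounded Lipschitz $\phi$,
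\[
\|M\phi u\|^2=\Re\langle Mu,M\phi^2u\rangle+\|\phi'u\|^2=s^2\|\phi u\|^2+\|\phi'u\|^2 .
\]
Take $\phi=(e^{L\min\{|t|,L\}/16}-e^{L^2/64})_+$. On its support $w\sgn t\ge L/8$, so Lemma~\ref{lem:basic} gives
\[
\Big(\frac{L^2}{64}-C\Big)\|\phi u\|^2\le\frac{L^2}{256}\big(\|\phi u\|+e^{L^2/64}\big)^2 .
\]
Thus $\|\phi u\|\le3e^{L^2/64}$ for large $L$, while $\phi\gs e^{L^2/16}$ for $|t|\ge L$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $T\ge T_0$ and $w,\wt w\in\cW_T$ agree on $[-T,T]$, then
\[
|s(w;m,\mu)-s(\wt w;m,\mu)|\le Cme^{-cT^2}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the vector of Lemma~\ref{lem:vec} for $w$, and let $\|\cdot\|_*$ be the $L^2$-norm over $|t|\ge T/2$. There $w\sgn t\ge T/4$ and $\wt w\sgn t\ge T/4$. Since $u_2\in L^2$, we have
\[
u_2(t)=\int_t^{\pm\infty}e^{-\int_t^yW}(mu_1+s\overline{u_1})(y)\dd y,\qquad\pm t\ge T/2 .
\]
As $s\le m$, Young's inequality gives $\|u_2\|_*\ls m\|u_1\|_*$.

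Let $\chi$ be a cut-off supported in $[-T,T]$, equal to $1$ on $[-T/2,T/2]$, with $|\chi'|\ls1$. Let $g$ solve $g'+\wt Wg=-\chi'u_1$, $g(0)=0$. Young's inequality gives $\|g\|\ls\|u_1\|_*$. The function $\wt u=\chi u+(g,0)^t$ satisfies
\[
\wt M\wt u=\chi Mu-(\chi'u_2+mg,0)^t .
\]
Hence $\wt s\,(1-Ce^{-cT^2})\le s+Cme^{-cT^2}$. Now use $\wt s\le m$, and exchange $w$ and $\wt w$.
\end{proof}

\subsection{Step 3: variation near the turning point}

\begin{proposition}\label{prop:var}
Let $R\in C^2_c(\R,\R)$ satisfy $R(0)=R'(0)=0$, $|R'|\le\frac12$ and $|R''|\le\eta\le1$. Put $s_0=s(t;m,\mu)$ and $\beta=\beta(m,\mu)$. Then
\[
|s(t+R;m,\mu)-s_0|\le C\eta\big(\min\{s_0,s_0^{-1}\}+\beta\big).
\]
\end{proposition}

\begin{proof}
Let $w=t+\theta R$ with $\theta\in[0,1]$. Then $w\in\cW_T$ for all $T$, and $s$ is Lipschitz in $\theta$. We show that
\begin{equation}\label{goal}
|\dot s|\ls\eta\big(\min\{s,s^{-1}\}+\beta\big)\qquad\text{for a.e. }\theta .
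\end{equation}
The function $\min\{s,s^{-1}\}$ is $1$-Lipschitz, so the claim then follows from Gronwall's inequality.

Since $\dot s=0$ almost everywhere on $\{s=0\}$, we fix a point $\theta$ of differentiability with $s>0$. Let $u$ be as in Lemma~\ref{lem:vec}. All moments of $n$ are bounded by absolute constants, which justifies the integrations by parts below. Put
\[
P=u_1u_2,\qquad E=u_1^2+u_2^2,\qquad D=u_2^2-u_1^2 .
\]
The non-negative function $\theta'\mapsto\|M_{\theta'}u\|^2-s(\theta')^2$ vanishes at $\theta$. Therefore
\begin{equation}\label{HF}
\dot s=2\Re\int RP .
\end{equation}
The equation $Mu=s\overline u$ gives
\begin{equation}\label{quad}
\begin{aligned}
j'&=-2wn+4s\Re P,& P'&=-mE-sj,\\
n'&=-2wj-2m\Re q,& E'&=2WD-4mP+2is\Im q,\\
\Re q'&=2\mu\Im q-2mn+2s\Re D,\qquad& D'&=2WE-2s\Re q .
\end{aligned}
\end{equation}
We also have $2|P|\le n$, $|D|\le n$ and $|E|^2=j^2+(\Re q)^2\le2n(n-\Im q)$. Let $\phi>0$ be a smooth weight of polynomial growth. Multiply the equation for $j$ by $t\phi$ and the one for $\Re q$ by $\phi$, and integrate. As $tw\ge t^2/2$, we obtain
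\begin{align}
\int t^2\phi n&\le\int|(t\phi)'||E|+2s\int|t|\phi n,\label{loc}\\
\mu\int\phi(n-\Im q)&\le(\mu-m+s)\int\phi n+\tfrac12\int|\phi'||E| .\label{vel}
\end{align}

\emph{Case 1: $\tau<1$ and $m\le2$.} Here $\mu\le4$, so $\beta\approx m$. Integrating by parts in \eqref{HF} and using the equation for $P$, we get
\[
|\dot s|\le2(m+s)\int\Big|\int_0^tR\Big|\,n\ls\eta m .
\]

\emph{Case 2: $\tau<1$ and $m>2$.} Here $\mu-m\le m^{-1/3}$. By the equation for $j$,
\[
|\dot s|=\frac1{2s}\Big|\int(2wRn-R'j)\Big|\ls\frac\eta s .
\]
This settles $s\ge1$. If $s\le1$, then $\mu\ge m-s\ge m/2$. With $\phi=1$, \eqref{vel} and \eqref{loc} give
\[
\int|E|\ls\sqrt{(s+m^{-1/3})/m}\ls s+m^{-2/3},\qquad\int t^2n\ls s^2+\int|E| .
\]
Thus $|\dot s|\le\int|R|n\ls\eta(s+m^{-2/3})$. If $|\mu-m|\le m^{-1/3}$, then $m^{-2/3}\approx\beta$. Otherwise $m^{-2/3}\le m-\mu\le s$.

\emph{Case 3: $\tau\ge1$.} Here $s\ls\ell\le1$. Let $\rho=(1+t^2/\ell^2)^{1/2}$ and $\phi=\rho^N$, $N\in\{0,2,4\}$. Put $Y_0=\int\phi n$ and $Y_1=\int\phi(n-\Im q)$, so that $\int\phi|E|\le\sqrt{2Y_0Y_1}$. By \eqref{vel} and \eqref{klt},
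\[
Y_1\ls\Big(\frac{\mu-m+s}\mu+\frac1{\mu^2\ell^2}\Big)Y_0\ls\ell^4Y_0 .
\]
Hence $\int\phi|E|\ls\ell^2Y_0$, and then \eqref{loc} gives $\int t^2\phi n\ls\ell^2Y_0$. By induction on $N$,
\begin{equation}\label{mom}
\int\rho^4n\ls1,\qquad\int\rho^4|E|\ls\ell^2 .
\end{equation}

Let $\Omega$ be a continuous square root of $W^2+m^2$ on $\R$. From $|\Omega|^2=|W-im||W+im|$ and $\Omega\Omega'=Ww'$ we get
\begin{equation}\label{Om}
|\Omega|\ge k,\qquad|W/\Omega|\ls\ell^{-2},\qquad|\Omega'/\Omega|\ls\ell^{-1},\qquad|\Omega''/\Omega|\ls\ell^{-2}.
\end{equation}
Put $\Pi=2WP+mD$ and $Z=mE'-2ism\Im q$. By \eqref{quad},
\[
\Pi'=2w'P+s(n'-2i\mu j),\qquad Z=2W\Pi-4\Omega^2P .
\]
Consequently,
\[
P=\frac W{2\Omega}\,\frac\Pi\Omega-\frac Z{4\Omega^2},\qquad
\Big(\frac\Pi\Omega\Big)'=-\frac{w'Z}{2\Omega^3}+\frac s\Omega(n'-2i\mu j).
\]
Define
\[
F=\int_0^t\frac{WR}{2\Omega},\qquad h_1=\frac R{4\Omega^2},\qquad h_2=\frac{Fw'}{2\Omega^3}.
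\]
An integration by parts gives $\int RP=\int(h_2-h_1)Z-s\int F\Omega^{-1}(n'-2i\mu j)$. We integrate by parts again, and in the term $\int h_1'E$ we substitute $2WE=D'+2s\Re q$. The result is
\begin{align*}
\int RP={}&-m\int\Big(\frac{h_1'}{2W}\Big)'D-m\int h_2'E\\
&+s\int\Big[\frac{mh_1'}W\Re q+2im(h_1-h_2)\Im q+\Big(\frac F\Omega\Big)'n+\frac{2i\mu F}\Omega\,j\Big].
\end{align*}
By \eqref{Om}, for $i\le2$ and $l\le1$,
\[
|h_1^{(i)}|\ls\eta\ell^{2-i}k^{-2}\rho^2,\qquad|F^{(l)}|\ls\eta\ell^{1-l}\rho^3,\qquad|h_2^{(l)}|\ls\eta\ell^{1-l}k^{-3}\rho^3 .
\]
Using $|W|\ge\mu$, $|j|\le|E|$ and \eqref{mom}, we arrive at
\[
|\dot s|\ls\eta\Big[\frac m{\mu k^2}+\frac{m\ell^2}{k^3}+s\Big(\frac\ell{k^2}+\frac{m\ell^2}{k^2}+\frac1k+\frac{\mu\ell^3}k\Big)\Big]\ls\eta(\beta+s),
\]
because $m\ell^2\le\mu\ell^2=k$. This proves \eqref{goal}.
\end{proof}

\subsection{Step 4: conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
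We have $w_b(0)=0$, $w_b'(0)=1$, and $|w_b''|\le\eta_b$ for $|t|\le1/(2\eta_b)$. Let $T=c_0/\eta_b$ with $c_0\le\frac14$. By admissibility and monotonicity, $w_b\in\cW_T$.

Let $\chi\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$, and put $R=\chi(t/T)(w_b-t)$. Then $|R''|\le C_1\eta_b$ with $C_1$ independent of $c_0$. So $|R'|\le2c_0C_1\le\frac12$ if $c_0$ is a small absolute constant. For small $\eta_0$, Lemma~\ref{lem:tail} compares $w_b$ with $t+R$, and Proposition~\ref{prop:var} compares $t+R$ with $t$. Now \eqref{scale} gives \eqref{main}.
\end{proof}

\section{Analytic potentials -- proofs}\label{sec:wkb}

\subsection{Step 1: reduction to a Wronskian}\label{ssec:krein}

\begin{lemma}\label{lem:krein}
There is $\tau_0$ such that the following holds for $\tau\ge\tau_0$ and $w\in\cW_T$. The equation $M\psi=0$ has solutions $\psi_\pm\in L^2(\R_\pm)$ with $\psi_\pm(0)=(1,r_\pm)^t$, and
\begin{equation}\label{flux}
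|\psi_{\pm,1}(t)|^2-|\psi_{\pm,2}(t)|^2=2\int_t^{\pm\infty}w|\psi_\pm|^2\ge0,\qquad\pm t\ge0 .
\end{equation}
The function $\psi$ equal to $\psi_\pm$ on $\R_\pm$ satisfies $\|\psi\|\ls\mu/\ell$, and
\begin{equation}\label{krein}
\|M^{-1}\|=\frac{\|\psi\|^2}{|r_+-r_-|}+\cO(\ell^{-1}).
\end{equation}
Moreover, the propagator of $Mu=0$ between points of $[0,2\ell]$ has norm $\cO(\ell^{-2})$.
\end{lemma}

\begin{proof}
Let $M_\pm$ be the realization of $M$ on $\R_\pm$ with the boundary condition $u_1(0)=0$. Again $M_\pm^*=\overline{M_\pm}$. We claim that $\|M_\pm^{-1}\|\ls\ell^{-1}$. By reflection it suffices to treat $M_+$.

Let $M_+u=f$ and $I=\|f\|\|u\|$. Since $j(0)\le0$, \eqref{j} gives $\int wn\le I$. Therefore
\begin{equation}\label{out}
\int_\ell^\infty n\le2I/\ell .
\end{equation}
To control $[0,\ell]$, consider $\cE=\mu n-m\Im q$. This is a Hermitian form in $u$ with eigenvalues $\mu\pm m$, so $k\ell^2n/2\le\cE\le2\mu n$. Also $|j|,|\Re q|\le\cE/k$, because $\cE^2-k^2(n^2-(\Im q)^2)=(mn-\mu\Im q)^2$. By \eqref{n} and \eqref{q},
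\[
|\cE'+2\mu wj|\le2\sqrt{2\mu\cE}\,|f|,\qquad\cE=\frac{k^2}\mu n-\frac m{2\mu}\Re q'+\cO(|f||u|).
\]
On $[0,2\ell]$ we have $\mu|w|/k\le4/\ell$. The first relation and Gronwall's inequality give
\[
\max\cE\ls\min\cE+\mu\ell\|f\|^2\qquad\text{on }[0,2\ell].
\]
For $f=0$ this proves the bound on the propagator. Integrating the second relation over $[\ell,2\ell]$ and using \eqref{out}, we find $\ell\min\cE\ls k\ell I+k^{-1}\max\cE$. As $k\ell=\sqrt\tau$ is large, we conclude that $\ell\max\cE\ls k\ell I+k\|f\|^2$. Hence $\int_0^\ell n\ls I/\ell+\|f\|^2/\ell^2$. Together with \eqref{out}, this proves the claim.

Let $\chi\in C_c^\infty((-1,1))$ with $\chi(0)=1$, and put $\psi_\pm=(\chi,0)^t-M_\pm^{-1}M(\chi,0)^t$. Then $\|\psi\|\ls\mu/\ell$, and \eqref{flux} follows from \eqref{j}.

For $f\in L^2$ let $v=(M_-^{-1}\oplus M_+^{-1})f$. Integration by parts gives $\int\psi^tf=v_2(0+)-v_2(0-)$. If $r_+\ne r_-$, the function
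\[
u=v-\frac{\int\psi^tf}{r_+-r_-}\,\psi
\]
is therefore continuous and solves $Mu=f$. This gives \eqref{krein}. If $r_+=r_-$, then $M\psi=0$ and both sides of \eqref{krein} are infinite.
\end{proof}

\subsection{Step 2: WKB solutions}
We work along a sequence $\la\to\infty$ as in Theorem~\ref{thm:an}\,(ii). It suffices to prove \eqref{an} along some subsequence of every such sequence. Put
\[
v_\la=-i\la=b-ia,\qquad\zeta=v-v_\la,\qquad p=X',\qquad p_0=p(b).
\]
The numbers $k,\ell,\tau$ are computed from $m_b,\mu_b$. Thus $\tau=p_0(a^2-m^2)^{3/2}/a$ and $\ell^2=\sqrt{a^2-m^2}/a$. For $|v|\approx|\la|$ in a closed subsector, Assumption~\ref{asm:an} gives
\begin{equation}\label{p}
|p|\approx\Re p\approx p_0,\qquad|p'/p|\ls|\la|^{-1},\qquad\arg p(v)=(\alpha-1)\arg v+o(1).
\end{equation}
In particular $S\approx\tau$, so $\tau\to\infty$. Apart from \eqref{p}, we only use
\begin{equation}\label{used}
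m/|\la|\to0,\qquad p_0|\la|^2\to\infty,\qquad e^{-cp_0|\la|^2}=o(m\sqrt{p_0})\quad\text{for every }c>0 .
\end{equation}

In the variable $v=V(x)$, the homogeneous equation reads
\begin{equation}\label{ode}
\frac{\mathrm du}{\mathrm dv}=-p(v)(\zeta\sigma_3+m\sigma_1)u .
\end{equation}
Its solutions are holomorphic in the sector, and the determinant of two solutions is constant. Remove the slits $\zeta\in\pm i[m,\infty)$ and define
\[
\Omega=\sqrt{\zeta^2+m^2},\qquad\Phi=\int_{v_\la}^vp\,\Omega,\qquad\varphi=\frac\pi4-\frac12\arctan\frac\zeta m ,
\]
where $\Re\Omega>0$. Then $\cos2\varphi=\zeta/\Omega$, $\sin2\varphi=m/\Omega$ and $\varphi'=-m/(2\Omega^2)$. The vectors
\[
e_+=(\cos\varphi,\sin\varphi)^t,\qquad e_-=(\sin\varphi,-\cos\varphi)^t
\]
are eigenvectors of $\zeta\sigma_3+m\sigma_1$ with eigenvalues $\pm\Omega$, and $\det(e_+,e_-)=-1$.

\begin{lemma}\label{lem:wkb}
Let $\Re\Phi$ be non-decreasing along an arc from $v_1$ to $v_2$. Put $g=m/(4p\Omega^3)$, and suppose that
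\[
\eps:=\sup|g|+\int(|g'|+|g\varphi'|)\,|\mathrm dv|,
\]
taken over the arc, is small. If $u$ solves \eqref{ode} and $u=e^{-\Phi}(e_++\varrho e_-)$ at $v_2$ with $|\varrho|\le2$, then at $v_1$
\[
u=e^{-\Phi}\Big[(1+\cO(\eps))e_++\cO\big(\eps+e^{-2\Re(\Phi(v_2)-\Phi(v_1))}\big)e_-\Big].
\]
The same holds after exchanging $e_+$ with $e_-$ and $\Phi$ with $-\Phi$.
\end{lemma}

\begin{proof}
Writing $u=y_1e_++y_2e_-$, we have $y'=(-\Phi'\sigma_3+\varphi'J)y$. Since $2g\Phi'=-\varphi'$, the substitution $y=e^{-\Phi}(I_2+g\sigma_1)z$ gives
\[
z'=\big(\operatorname{diag}(0,2\Phi')+\cO(|g'|+|g\varphi'|)\big)z .
\]
The backward propagator of the diagonal part is a contraction. Duhamel's formula and Gronwall's inequality finish the proof.
\end{proof}

Let $v_\pm=|\la|e^{\pm Y}$, where $Y$ is a large constant depending on $\delta$. At $v_\pm$ we have $e_\pm=(1,0)^t+o(1)$. By \eqref{flux}, suitable multiples $\Psi_\pm$ of the solutions $\psi_\pm$ satisfy
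\[
\Psi_\pm=e^{\mp\Phi}(e_\pm+\varrho_\pm e_\mp)\quad\text{at }v_\pm,\qquad|\varrho_\pm|\le2 .
\]
We follow them along two paths from $v_-$ to $v_+$.

\subsection{Step 3: the complex path}
We show that
\begin{equation}\label{det}
|\det(\Psi_+,\Psi_-)|\sim|\Lambda(\nu)| .
\end{equation}
Let $\vartheta_0=\arg v_\la$ and consider the path $v=|\la|e^{y+i\vartheta(y)}$, $|y|\le Y$. Here $\vartheta=\vartheta_0$ for $|y|\le Y/2$, and $\vartheta$ goes linearly to $0$ at $y=\pm Y$. The path passes through $v_\la$ and avoids the slits. Along it, $|\Omega|\approx|\zeta|+m$, and the arc length from $v_\la$ is comparable to $|\zeta|$.

For $|y|\le Y/2$, $\arg\Omega$ lies between $0$ and $\vartheta_0$. For $y\ge Y/2$ we have $\Omega=v(1+\cO(e^{-Y/2}))$, and for $y\le-Y/2$ we have $\Omega=v_\la(1+\cO(e^{-Y/2}))$. By \eqref{p}, in all three cases
\[
|\arg(\mathrm d\Phi/\mathrm dy)|\le(1+\alpha)|\vartheta_0|+\cO(1/Y)+o(1)\le\frac\pi2-\frac\delta2 .
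\]
So $\Re\Phi$ increases along the path, and $\pm\Re\Phi(v_\pm)\gs p_0|\la|^2$. Moreover, $|g'/g|+|\varphi'|\ls(|\zeta|+m)^{-1}$. For the sub-arc from $v$ to the endpoint on the same side of $v_\la$, this gives
\begin{equation}\label{eps}
\eps\ls\frac m{p_0(|\zeta|+m)^3}.
\end{equation}

If $\nu\to\infty$, then $\eps\ls|\nu|^{-1}$ up to $v_\la$. Hence $\Psi_\pm(v_\la)=e_\pm+o(1)$, and \eqref{det} follows.

Otherwise we may assume that $\vartheta_0$ converges and that $\nu\to\nu_*\in\C$. Put $t=p(v_\la)^{1/2}\zeta$ and $\wt m=p(v_\la)^{1/2}m$, so that $\wt m^2=2\nu$. The vector $z=(u_1,u_2/\wt m)^t$ solves a system whose coefficients converge, locally uniformly in $t\in\C$, to those of
\begin{equation}\label{weber}
z_1'=-tz_1-2\nu_*z_2,\qquad z_2'=tz_2-z_1 .
\end{equation}
The right half of the path converges to a ray with $|\arg t|<\pi/4$. Take $|t|\ge L_0$ fixed on the right half, with $L_0$ a large constant. Lemma~\ref{lem:wkb}, \eqref{eps} and \eqref{used} show that the vector $z$ belonging to $\Psi_+$ satisfies
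\[
e^\Phi z=\big(1+\cO(|t|^{-2}),\ \cO(|t|^{-1})\big)^t+o(1).
\]
So a subsequence converges locally uniformly to a solution $z_*$ of \eqref{weber}. The limit of $\Phi$ is $\Phi_*=\int_0^t\sqrt{y^2+2\nu_*}\dd y$. As $t\to\infty$ along the ray,
\[
e^{\Phi_*}z_*\to(1,0)^t,\qquad e^{-\Phi_*}\sim(\nu_*/e)^{\nu_*/2}e^{-t^2/2}(\sqrt2t)^{-\nu_*},
\]
with the convention $0^0=1$.

Let $U$ be the parabolic cylinder function. By \cite[(12.8.2), (12.8.3)]{DLMF}, the pair $(U(\nu_*-\frac12,\sqrt2t),2^{-1/2}U(\nu_*+\frac12,\sqrt2t))$ solves \eqref{weber}. By \cite[(12.9.1)]{DLMF}, $U(c,y)\sim e^{-y^2/4}y^{-c-1/2}$ on our ray. Two solutions which decay along the ray have zero determinant. Therefore
\[
z_*=(\nu_*/e)^{\nu_*/2}\big(U(\nu_*-\tfrac12,\sqrt2t),\ 2^{-1/2}U(\nu_*+\tfrac12,\sqrt2t)\big)^t .
\]
In the same way, the limit for $\Psi_-$ is $\sigma_3z_*(-t)$. We use $U(c,0)=\sqrt\pi\,2^{-c/2-1/4}/\Gamma(\frac34+\frac c2)$, see \cite[(12.2.6)]{DLMF}, and the duplication formula. They give
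\[
\frac{\det(\Psi_+,\Psi_-)}{\wt m}\to-2z_{*,1}(0)z_{*,2}(0)=-\frac{\sqrt\pi\,(\nu_*/e)^{\nu_*}}{\Gamma(1+\nu_*)} .
\]
This is \eqref{det}, including the case $\nu_*=0$.

\subsection{Step 4: the real path and conclusion}\label{ssec:real}
The real segment $[v_-,v_+]$ crosses a slit at $v=b$. On each half, $\Re\Phi$ is non-decreasing. With $y=|v-b|+a-m$ we have
\[
|\Omega|^2\gs ya,\qquad|g'/g|+|\varphi'|\ls1/y .
\]
So Lemma~\ref{lem:wkb} applies on both halves with
\begin{equation}\label{epsR}
\eps\ls\frac m{a\tau}.
\end{equation}
Put $\wh\Psi_\pm=e^{\pm\Phi(b\pm0)}\Psi_\pm$. On the slit, $\Omega(iy\pm0)=\pm i\sqrt{y^2-m^2}$. Integrating around its tip gives $\Re(\Phi(b+0)-\Phi(b-0))=-S$. Hence, by \eqref{det},
\begin{equation}\label{dethat}
|\det(\wh\Psi_+,\wh\Psi_-)|\sim|\Lambda(\nu)|e^{-S}.
\end{equation}
Moreover, $e_+(b+0)=e_-(b-0)=(\cosh\xi,-i\sinh\xi)^t$ with $\cosh2\xi=\ell^{-2}$. So the first components of $\wh\Psi_\pm$ at $x_b$ are both $(1+o(1))\cosh\xi\approx\ell^{-1}$.

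We compute the norms in the variable $t$ of \eqref{scale}. Put $\Omega_b=p_0^{1/2}\Omega$, so that $\mathrm d\Phi=\Omega_b\dd t$ and $\Omega_b^2=w_b^2-k^2+2i\mu_bw_b$. Then
\[
\Re\Omega_b\,|\Im\Omega_b|=\mu_b|w_b|,\qquad|\Im\Omega_b|^2\le k^2+\mu_b|w_b| .
\]
Let $t=\ell y$. On the segment we have $|w_b|\approx|t|$, and $w_b/\ell\to y$ for fixed $y$. Since $\mu_b\ell/k^2=\tau^{-1/2}$, it follows that
\[
\ell\Re\Omega_b\to|y|,\qquad\ell\Re\Omega_b\gs|y|(1+|y|)^{-1/2}.
\]
Also $|e_\pm|^2=(|\Omega+\zeta|+|\Omega-\zeta|)/(2|\Omega|)$. Thus $\ell^2|e_\pm|^2$ is bounded, as in \eqref{Om}, and tends to $1$ for fixed $y$. By dominated convergence, the segment contributes $(1+o(1))\ell^{-1}\int e^{-y^2}\dd y$ to the squared norm. By \eqref{flux}, the rest of the line contributes $\cO(p_0^{-1/2}|\la|^{-1})=o(1)$. Therefore
\begin{equation}\label{norm}
\|\wh\Psi_+\|^2_{L^2(\R_+)}+\|\wh\Psi_-\|^2_{L^2(\R_-)}\sim\sqrt\pi/\ell .
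\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:airy} and~\ref{thm:an}]
By \eqref{krein}, \eqref{dethat} and \eqref{norm},
\[
s(w_b;m_b,\mu_b)^{-1}=\frac{\sqrt\pi\,e^S}{\ell\,|\Lambda(\nu)|}(1+o(1))+\cO(\ell^{-1}).
\]
Since $\Lambda$ is bounded and $S\to\infty$, \eqref{scale} gives \eqref{an}.

For Theorem~\ref{thm:airy}, take any sequence $(m,a)$ with $S\to\infty$, and let $V(x)=x$. The resolvent norm does not depend on $b$. We may therefore choose $b$ so large that $a/b\to0$ and \eqref{used} holds. The argument above then applies with $p=1$.

Next let $\tau_1$ be a large constant. If $\tau=\tau_1$, then $\ell\approx(1+m)^{-1/3}$ and $S\approx1$. Theorem~\ref{thm:airy} and the monotonicity in $\mu$ give
\begin{equation}\label{low}
s(t;m,\mu)\gs\min\{m,m^{-1/3}\}\ge\beta(m,\mu)\qquad\text{whenever }\tau\le\tau_1,
\end{equation}
with a constant depending only on $\tau_1$. In Theorem~\ref{thm:an}\,(i), $\tau$ is bounded and $m_b\ls\eta_b^{-1}$. So \eqref{main} and \eqref{low} yield $N_A/N_V=1+\cO(\eta_b)$. Finally, every sequence has a subsequence of type (i) or (ii), so $N_V(\la)$ is eventually finite.
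\end{proof}

\section{Optimality -- proofs}\label{sec:opt}

The obstruction in Theorem~\ref{thm:sharp} is a small ripple in the potential which couples the two plane waves $e^{\pm ikt}$.

\begin{lemma}\label{lem:ripple}
Fix $0\le\chi\in C_c^\infty((1,2))$, $\chi\ne0$, and put $R=\eta k^{-2}\chi(t/\ell)\cos(2kt)$. Let $\tau\to\infty$ and $\eta\to0$ with $\eta\le m$. Then $|R''|\ls\eta$ and, eventually,
\[
\max\{s(t;m,\mu),\,s(t+R;m,\mu)\}\ge c\,\eta\,\beta(m,\mu),
\]
where $c>0$ depends only on $\chi$.
\end{lemma}

\begin{proof}
The bound on $R''$ follows from $k\ell\ge1$. Let $\Psi=\wh\Psi_+$ be the solution from Sub-section~\ref{ssec:real} for $w=t$, with $b$ so large that the exponential term in Lemma~\ref{lem:wkb} is negligible. On $[0,2\ell]$, Taylor expansion gives $\int_0^t\Omega=ikt+t^2/(2\ell^2)+\cO(\tau^{-1/2})$. We also have $e_\pm^t\sigma_1e_\pm=\pm m/\Omega$ and $e_+^t\sigma_1e_-=-W/\Omega$. By \eqref{epsR},
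\[
\Psi^t\sigma_1\Psi=\frac m{ik}e^{-2ikt-t^2/\ell^2}(1+o(1)),\qquad|\Psi|\ls\ell^{-1}\qquad\text{on }[0,2\ell].
\]
Since $k\ell\to\infty$, it follows that
\begin{equation}\label{first}
\Big|\int R\,\Psi^t\sigma_1\Psi\Big|\approx\frac{\eta m\ell}{k^3}\approx\frac{\eta\beta}\ell .
\end{equation}

Let $\wt\Psi$ be the solution for $t+R$ which equals $\Psi$ for $t\ge2\ell$. By Duhamel's formula and the propagator bound in Lemma~\ref{lem:krein},
\[
|\wt\Psi-\Psi|\ls\|R\|_{L^1}\ell^{-3}\ls\eta(k\ell)^{-2}\qquad\text{on }[0,2\ell].
\]
Now $\det(\Psi,\wt\Psi)'=R\,\Psi^t\sigma_1\wt\Psi$. Replacing $\wt\Psi$ by $\Psi$ changes the integral of the right-hand side by $\cO(\eta^2k^{-4}\ell^{-2})$. Relative to \eqref{first}, this is
\[
\cO\Big(\frac{\eta\mu}{mk\sqrt\tau}\Big)=o(1),
\]
because $\mu/(mk)\ls\max\{1,1/m\}$. Thus $|\det(\Psi,\wt\Psi)(0)|\approx\eta\beta/\ell$, that is, $|\wt r_+-r_+|\approx\eta\beta\ell$.

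The number $r_-$ is the same for both potentials. So $|r_+-r_-|\gs\eta\beta\ell$ for at least one of them. By \eqref{norm}, $\|\psi\|^2\approx\ell$ for both. Now \eqref{krein} and $\eta\beta\ls\ell$ give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\eta_b\approx(bx_b)^{-1/2}$ and put $\kappa=V'(x_b)$. By \eqref{poly} and $|a|\le b$, we have $m_b+|\mu_b|\ls\eta_b^{-1}$ and $\eta_b/m_b\approx x_b^{-1}$. In particular,
\begin{equation}\label{negl}
m_be^{-c/\eta_b^2}=o(\eta_b\beta_b)\qquad\text{for every }c>0 .
\end{equation}
So (i) follows from \eqref{main}.

For (ii), choose $b=b_n$ with $\inf Q_{b_n}>0$ and $x_{b_{n+1}}\ge4x_{b_n}$. By \eqref{low}, $\tau\to\infty$. Apply Lemma~\ref{lem:ripple} with $\eta=K\eta_b$, where the constant $K$ is so large that $cK\eta_b\beta_b\ge3s_b$. We obtain $R_n$ with
\[
s(t+R_n;m_b,\mu_b)\ge cK\eta_b\beta_b\ge3s_b .
\]
Let $\chi_0\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$, and let $\delta>0$ be small. For all large $n$, add to $V$ the function
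\[
\chi_0\Big(\frac{x-x_b}{\delta x_b}\Big)\big(b+\kappa(x-x_b)-V(x)\big)+\kappa^{1/2}R_n\big(\kappa^{1/2}(x-x_b)\big),\qquad b=b_n,
\]
and call the result $\wt V$. On the support of this function, $|\wt V'/\kappa-1|\ls\delta+K\eta_b$ and $|\wt V''|\ls\kappa/x_b$. So $\wt V$ satisfies Assumption~\ref{asm:V} and \eqref{poly}. It has the required value and slope at $x_{b_n}$.

Its rescaled potential lies in $\cW_T$ and equals $t+R_n$ on $[-T,T]$, where $T=\delta x_b\kappa^{1/2}\approx\eta_b^{-1}$. Lemma~\ref{lem:tail} and \eqref{negl} give $N_{\wt V}^{-1}\ge2\kappa^{1/2}s_b=2N_A^{-1}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sector}]
Put $\Theta=\int_0^{x_b}(b-x^\gamma)\dd x=b^{1+\alpha}/(1+\alpha)$. On $x<0$ the coefficients are constant. So the solution for $V_c$ which decays at $-\infty$ can be normalized to equal
\[
\Big(1,\ -\frac m{2(v_\la+c)}+\cO(|\la|^{-3})\Big)^t\qquad\text{at }x=0 .
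\]
On $x>0$ the solutions for $c=0$ and $c=1$ solve the same equation. Their determinant is constant there, of size $\approx|\la|^{-2}$. By \eqref{n}, their values at $x_b$ are $\cO(e^{\Theta+mx_b})$, and $x_b=o(\Theta)$. Hence the two values of $r_-$ differ by at least $e^{-2\Theta(1+o(1))}$, whereas $r_+$ is the same for both.

By Lemma~\ref{lem:krein}, $\min\{N_{V_0},N_{V_1}\}\le e^{2\Theta(1+o(1))}$. On the other hand, the logarithm of the right-hand side of \eqref{an} is
\[
(1+o(1))\Big(2\Theta-\frac2{1+\alpha}\Re v_\la^{1+\alpha}\Big).
\]
For $\theta$ slightly larger than $\theta_\alpha$, we have $-\Re v_\la^{1+\alpha}\approx\Theta$. This proves the claim.
\end{proof}

\section{Two turning points -- proofs}\label{sec:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We use the unscaled operators $M$, with $\mu=a$. Let $G_\pm$ be the inverse of $M$ for $w(x)=V_\pm(\pm x)-b$. By reflection, $\|G_\pm\|=N_\pm:=N_{V_\pm}(\la)\ge1/m$. Let $\mathbf 1_\pm$ be the indicator function of $\{\pm x\le1\}$. We first estimate $\mathbf 1_+G_+$; the other sign is symmetric. Define
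\[
\phi(x)=\exp\Big(-\big(1-\tfrac\delta4\big)\int_1^{\max\{x,1\}}(b-1-V_+)_+\Big),\qquad
\phi_\infty=e^{-(1-\delta/4)\Theta_+},\qquad\omega=\phi-\phi_\infty .
\]
We have $w\le-1$ on the support of $\omega$. On the support of $\omega'$ we have $|w|\le2b$ and $|\omega'|\le(1-\frac\delta4)|w|(\omega+\phi_\infty)$. For $u=G_+f$, multiplying \eqref{j} by $\omega^2$ gives
\[
\int|w|\omega^2n\le\int\omega|\omega'|n+\int\omega^2|f||u| .
\]
Hence $\frac\delta4\||w|^{1/2}\omega u\|\le\sqrt{2b}\,\phi_\infty\|u\|+\|f\|$, and so $\|\mathbf 1_+u\|\ls\phi_\infty\|u\|+b^{-1/2}\|f\|$. By complex symmetry, $\|G_+\mathbf 1_+\|=\|\mathbf 1_+G_+\|$. Applying the last bound twice, we obtain
\begin{equation}\label{agmon}
\|\mathbf 1_+G_+\|\ls\phi_\infty N_++b^{-1/2},\qquad\|\mathbf 1_+G_+\mathbf 1_+\|\ls\phi_\infty^2N_++b^{-1/2}.
\end{equation}
By hypothesis, $\phi_\infty^2N_+\le e^{-\delta\Theta_+/2}$, and $\Theta_+\gs b$.

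Take smooth real $\chi_\pm$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=0$ for $\pm x\le-1$. Put $G=\sum\chi_\pm G_\pm\chi_\pm$. For the operator $M$ with $w=V-b$ we have
\[
MG=I+B,\qquad B=\sum\chi_\pm'JG_\pm\chi_\pm=\mathbf 1B,
\]
where $\mathbf 1$ is the indicator function of $[-1,1]$. By \eqref{agmon}, $\|B\mathbf 1\|\to0$. Therefore $M$ is invertible and
\[
M^{-1}=G-G\mathbf 1(I+B\mathbf 1)^{-1}B .
\]
The second term has norm $\ls\max\|\mathbf 1_\pm G_\pm\|^2\ls b^{-1}\max N_\pm$. Finally,
\[
N_\pm-2\|\mathbf 1_\pm G_\pm\|\le\|G\|\le\max\{N_+,N_-\},
\]
and \eqref{agmon} completes the proof.
\end{proof}

\end{document}
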